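\documentclass[11pt, reqno]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The any-dimensional Reznick Positivstellensatz]{An elementary proof of the any-dimensional \\ Reznick Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reznick's Positivstellensatz turns a positive definite form into a sum of squares by multiplying it with a power of $p_2=\sum_i X_i^2$. Debus and Schabert showed that one exponent works in every number of variables if the form is a polynomial in the power sums $p_2,p_3,\dots$ which is at least $\varepsilon>0$ on all unit spheres. We give a short proof of their theorem by writing down the certificate. It is modeled on Bernstein's proof of the Weierstrass approximation theorem, and the only result it quotes is the Markov--Luk\'acs theorem on polynomials in one variable. The proof yields an explicit exponent of order $\varepsilon^{-4}$. It also covers the non-homogeneous version of the theorem and the version involving $p_1$.
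\end{abstract}

\maketitle

\section{Introduction}

A basic way to prove that a real polynomial is non-negative is to write a suitable multiple of it as a sum of squares (sos). Reznick \cite{Reznick} showed that for a positive definite form the multiplier can be a power of $X_1^2+\dots+X_n^2$. For even forms this goes back to P\'olya \cite{Polya}.

A symmetric function defines one polynomial in each number $n$ of variables, and Levin and Chandrasekaran \cite{LC} asked for Positivstellens\"atze which treat all $n$ at once. Debus and Schabert \cite{DS} established two such results. Their analog of P\'olya's theorem is a direct consequence of a bound of Powers and Reznick \cite{PR} in which $n$ does not occur. Their main theorem, the analog of Reznick's theorem \cite[Theorem~3.7]{DS}, is harder because Reznick's bound grows with $n$. It assumes a positive lower bound that is uniform in $n$. They later showed that a symmetric function which is merely positive definite in each dimension need not have any uniform sos multiplier \cite{DS2}.

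The proof in \cite{DS} is the only earlier one we know of. It applies the representation theorem for Archimedean modules to a preordering of $\R[p_2,p_3,\dots]$, and most of the work lies in determining the characters of this preordering. The Riesz--Haviland theorem attaches a measure to each character. Three approximation arguments then show that the measure is discrete, that its non-zero atoms are isolated, and that their masses satisfy an integrality condition. No bound on the exponent results, and \cite[Section~8]{DS} asks for one.

\subsection*{Main contributions}
We prove the theorem of Debus and Schabert (Theorem~\ref{thm:main}) without the representation theorem, characters or moment problems. We do not use the theorems of P\'olya and Reznick either. The certificate is the three-term identity \eqref{eq:certificate}. To verify it we need the variance of a sample mean (Lemma~\ref{lem:variance}), an inequality between real numbers (Lemma~\ref{lem:scalar}) and a telescoping sum (Lemma~\ref{lem:continuity}). Counting degrees gives an explicit exponent.

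Sections \ref{sec:sos}--\ref{sec:continuity} contain the complete proof. In Section~\ref{sec:extensions} the same identity gives both generalizations in \cite[Section~5]{DS}, without the cylinder Positivstellensatz used there.

The argument builds on several known ideas. Its scheme is that of Bernstein \cite{Bernstein} and Korovkin \cite{Korovkin}. Averaging the values of a polynomial against sos weights is a standard source of certificates in fixed dimension \cite{FF,Reznick}, and Bernstein operators are used for this purpose in \cite{dKL}. Replacing a long vector by the frequencies of a short sample underlies Kingman's paintbox \cite{Kingman} and the any-dimensional approximations in \cite{LC2}, and sampling with squared weights is familiar from \cite{FKV}. From \cite{DS} we keep the coordinatewise use of the Markov--Luk\'acs theorem, the final homogenization, and the padding argument for $p_1$. What we add is a signed sampling rule whose probabilities are sos on the sphere, together with an sos bound for its error that does not depend on $n$.

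\subsection*{Notation}
Let $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. The power sums $p_j=\sum_i X_i^j$ generate the rings $A:=\R[p_2,p_3,\dots]$ and $\Lambda:=A[p_1]$, which are graded by $\deg p_j=j$. The \emph{truncation} $f^{(n)}$ of $f\in\Lambda$ arises by setting $X_i=0$ for $i>n$. We drop the superscript once $n$ is fixed. The unit sphere in $\R^n$ is $\Sph^{n-1}$, and $\Sph^\infty:=\bigcup_n \Sph^{n-1}$ is the set of finitely supported sequences $x$ with $p_2(x)=1$.

For $g\in A$, set $p_2=1$ and write the result as $\sum_\lambda c_\lambda p_\lambda$. Here $p_\lambda=p_{\lambda_1}\cdots p_{\lambda_\ell}$, and $\lambda$ runs over the partitions (possibly empty) whose parts are all at least $3$. With $|\lambda|=\lambda_1+\dots+\lambda_\ell$ we put
\[ L(g):=\sum_\lambda |\lambda|\,|c_\lambda| . \]

\section{Any-dimensional sos and sos on the sphere}\label{sec:sos}

As in \cite{DS}, a symmetric function is an \emph{any-dimensional sos} if all its truncations are sums of squares of polynomials. We will verify this property by working on one sphere $\Sph^{n-1}$ at a time, with degree bounds that do not involve $n$.

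\begin{definition}
Fix $n\in\N$. Let $\Sigma_m$ be the set of polynomials in $\R[X_1,\dots,X_n]$ that agree on $\Sph^{n-1}$ with a sum of squares of polynomials of degree at most $m$. For polynomials $u$ and $U$, the notation $|u|\preceq_m U$ means that $U+u\in\Sigma_m$ and $U-u\in\Sigma_m$.
\end{definition}

The sets $\Sigma_m$ are convex cones with $\Sigma_m\subset\Sigma_{m+1}$ and $\Sigma_m\Sigma_{m'}\subset\Sigma_{m+m'}$. In particular, relations $|u|\preceq_m U$ can be added, and they imply $|cu|\preceq_m|c|U$ for $c\in\R$.

We quote the following classical result.

\begin{theorem}[Markov--Luk\'acs, {\cite[Theorem~1.21.1]{Szego}}]\label{thm:ML}
Let $m\in\N$, and let $h\in\R[t]$ have degree at most $2m$ and be non-negative on $[-1,1]$. Then $h=\sigma_0+(1-t^2)\sigma_1$, where $\sigma_0,\sigma_1\in\R[t]$ are sos with $\deg\sigma_0\le 2m$ and $\deg\sigma_1\le 2m-2$.
\end{theorem}

For odd degree, \cite{Szego} uses the weights $1\pm t$. The identity $2(1\pm t)=(1\pm t)^2+(1-t^2)$ converts that version into the one above. The next lemma collects three standard rules.

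\begin{lemma}\label{lem:rules}
\leavevmode
\begin{enumerate}
\item If $h$ is as in Theorem~\ref{thm:ML}, then $h(X_i)\in\Sigma_m$ for every $i\in[n]$.
\item If $|u|\preceq_m U$ and $|v|\preceq_{m'}V$, then $|uv|\preceq_{m+m'}UV$.
\item If $f\in\Sigma_m$ is a form of degree $2d$ and $m>d$, then $p_2^{m-d}f$ is sos.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Theorem~\ref{thm:ML} and use that $1-X_i^2=\sum_{l\ne i}X_l^2$ on the sphere.

(2) We have $2(UV\pm uv)=(U+u)(V\pm v)+(U-u)(V\mp v)$.

(3) On the sphere, write $f=\sum_l(q_l+r_l)^2$, where $q_l$ has only terms of degrees $m,m-2,\dots$ and $r_l$ has only terms of degrees $m-1,m-3,\dots$. Averaging over $x$ and $-x$ removes the products $q_lr_l$. After multiplying their terms by powers of $p_2$, we may assume that $q_l$ and $r_l$ are forms of degrees $m$ and $m-1$. Then $p_2^{m-d}f$ and $\sum_l(q_l^2+p_2r_l^2)$ are forms of degree $2m$ which agree on the sphere, so they are equal.
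\end{proof}

\section{Reznick's Positivstellensatz in any dimension}\label{sec:main}

Apart from the value of $k$, the following statement is \cite[Theorem~3.7]{DS}.

\begin{theorem}\label{thm:main}
Let $d\in\N$ and $\varepsilon>0$. If $f\in\R[p_2,\dots,p_{2d}]$ is homogeneous of degree $2d$ and $f\ge\varepsilon$ on $\Sph^\infty$, then $p_2^kf$ is an any-dimensional sos for
\[ k=d+2\left\lceil \bigl(10\,L(f)/\varepsilon\bigr)^4\right\rceil . \]
\end{theorem}

The plan of the proof is to estimate a point $x\in\Sph^{n-1}$ from a random sample. Draw an index $i$ with probability $x_i^2$, and then a sign $s=\pm1$ with probability $(1+sx_i)/2$. From $N$ independent draws we build a point $y\in\Sph^{n-1}$. Since the probabilities are sos on the sphere, so is the expectation of $f(y)-\varepsilon$, viewed as a polynomial in $x$. It remains to bound the error $f(x)-f(y)$ by sums of squares.

Fix $n,N\in\N$ and $\delta>0$. A \emph{sample} is a sequence $\omega=((i_1,s_1),\dots,(i_N,s_N))$ in $[n]\times\{\pm1\}$. Its weight, frequencies and signed frequencies are
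\[
w_\omega:=\prod_{\nu=1}^N X_{i_\nu}^2\,\frac{1+s_\nu X_{i_\nu}}{2},\qquad
a_i:=\frac1N\sum_{\nu:\,i_\nu=i}1,\qquad
b_i:=\frac1N\sum_{\nu:\,i_\nu=i}s_\nu .
\]
Let $y_\omega$ be the point with coordinates $y_i=\pm\sqrt{a_i}$, where the signs are chosen so that $y_ib_i\ge0$. It lies on $\Sph^{n-1}$ because $\sum_i a_i=1$. We measure the error of the sample by the polynomials
\[
\Delta_\omega:=\sum_{i=1}^n\Bigl((X_i^2-a_i)^2+(X_i^3-b_i)^2\Bigr)
\qquad\text{and}\qquad
R_\omega:=2\delta+52\,\delta^{-3}\Delta_\omega .
\]

\begin{lemma}\label{lem:variance}
We have $w_\omega\in\Sigma_{2N}$, and on $\Sph^{n-1}$
\begin{equation}\label{eq:variance}
\sum_\omega w_\omega=1,\qquad \sum_\omega w_\omega\Delta_\omega=\frac{2-p_4-p_6}{N}.
\end{equation}
Consequently, $3\delta-\sum_\omega w_\omega R_\omega\in\Sigma_3$ whenever $N\ge104\,\delta^{-4}$.
\end{lemma}

\begin{proof}
Each of the $N$ factors of $w_\omega$ lies in $\Sigma_2$ by Lemma~\ref{lem:rules}\,(1). For $x\in\Sph^{n-1}$, the number $w_\omega(x)$ is the probability of $\omega$ in the experiment above, so the weights add up to $1$.

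To a single draw $(i,s)$ attach the vector $Z=(e_i,se_i)\in\R^{2n}$, where $e_i$ is the $i$-th unit vector. Then $\|Z\|^2=2$ and $\mathbb{E}Z=(x_1^2,\dots,x_n^2,x_1^3,\dots,x_n^3)$, so
\[ \mathbb{E}\|Z-\mathbb{E}Z\|^2=2-p_4(x)-p_6(x). \]
The vector $(a,b)$ is the mean of $N$ independent copies of $Z$, and $\Delta_\omega(x)=\|(a,b)-\mathbb{E}Z\|^2$. Taking this mean divides the variance by $N$, which proves \eqref{eq:variance}. Finally, on the sphere,
\[
3\delta-\sum_\omega w_\omega R_\omega=\Bigl(\delta-\frac{104}{\delta^3N}\Bigr)+\frac{52}{\delta^3N}\,(p_4+p_6). \qedhere
\]
\end{proof}

The other ingredient is the bound
\begin{equation}\label{eq:continuity}
|f-f(y_\omega)|\preceq_{2d}L(f)\,R_\omega\qquad\text{for every sample }\omega,
\end{equation}
which we prove in Lemma~\ref{lem:continuity} below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=L(f)$. If $L=0$, then $f$ is a positive multiple of $p_2^d$. Otherwise put $\delta=\varepsilon/(3L)$ and $N=\lceil(10L/\varepsilon)^4\rceil$. Then $N\ge104\,\delta^{-4}$, since $104\cdot3^4<10^4$. For every $n$, the weights add up to $1$ on $\Sph^{n-1}$, and hence on this sphere
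\begin{equation}\label{eq:certificate}
f=\sum_\omega w_\omega\bigl(f(y_\omega)-\varepsilon\bigr)
+\sum_\omega w_\omega\bigl(f-f(y_\omega)+LR_\omega\bigr)
+\Bigl(\varepsilon-L\sum_\omega w_\omega R_\omega\Bigr).
\end{equation}
The first term lies in $\Sigma_{2N}$, because the numbers $f(y_\omega)-\varepsilon$ are non-negative. The second lies in $\Sigma_{2N+2d}$ by \eqref{eq:continuity}. The third lies in $\Sigma_3$ by Lemma~\ref{lem:variance}. Thus $f^{(n)}\in\Sigma_{2N+2d}$, and $(p_2^{2N+d}f)^{(n)}$ is sos by Lemma~\ref{lem:rules}\,(3). The number $N$ does not depend on $n$.
\end{proof}

\section{Power sums at the sampled point}\label{sec:continuity}

In this section we prove \eqref{eq:continuity}. We start with a single coordinate.

\begin{lemma}\label{lem:scalar}
Let $t,y\in[-1,1]$ and $b\in\R$ with $yb\ge0$. Put $M=\max\{|t|,|y|\}$ and $D=(t^2-y^2)^2+(t^3-b)^2$. Then $M^2(t-y)^4\le52D$, and for all integers $j\ge3$ and all $\delta>0$
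\begin{equation}\label{eq:scalar}
|t^j-y^j|\le j\bigl(\delta(t^2+y^2)+52\,\delta^{-3}D\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $ty\ge0$, then $M\le|t+y|$ and $|t-y|\le1$, so $M(t-y)^2\le|t^2-y^2|$. If $ty<0$, then $tb\le0$ and so $|t|^3\le|t^3-b|$. Since $z\mapsto z^{3/2}$ has slope at most $3/2$ on $[0,1]$, in this case
\[
M(t-y)^2\le4M^3\le4|t|^3+6(M^2-t^2)\le4|t^3-b|+6|t^2-y^2| .
\]
In both cases the Cauchy--Schwarz inequality gives $M^2(t-y)^4\le(4^2+6^2)D=52D$.

By the mean value theorem, $|t^j-y^j|\le jM^2|t-y|$. Moreover $|t-y|\le\delta+\delta^{-3}(t-y)^4$, as one sees by comparing $|t-y|$ with $\delta$. Since $M^2\le t^2+y^2$, this proves \eqref{eq:scalar}.
\end{proof}

The factor $t^2+y^2$ in \eqref{eq:scalar} is what removes the dimension. Summed over the coordinates of two unit vectors it gives $2$, whatever their length.

\begin{lemma}\label{lem:continuity}
If $g\in A$ has degree at most $m$, then $|g-g(y_\omega)|\preceq_m L(g)R_\omega$ for every sample $\omega$.
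\end{lemma}

\begin{proof}
Let $j\ge3$. For $y=y_i$ and $b=b_i$, inequality \eqref{eq:scalar} says that two polynomials in $t$ of degree at most $\max\{j,6\}\le2j$ are non-negative on $[-1,1]$. The polynomials $t^2\pm t^j$ are non-negative there as well. Substitute $t=X_i$, apply Lemma~\ref{lem:rules}\,(1) and sum over $i$. Since $y_i^2=a_i$, we get
\begin{equation}\label{eq:generators}
|p_j-p_j(y_\omega)|\preceq_j jR_\omega\qquad\text{and}\qquad|p_j|\preceq_j1 .
\end{equation}
Also $|p_j(y_\omega)|\preceq_01$. Now let $\lambda$ be a partition whose parts are at least $3$. Applying Lemma~\ref{lem:rules}\,(2) to each summand of
\begin{equation}\label{eq:telescope}
p_\lambda-p_\lambda(y_\omega)=\sum_{l}\Bigl(\prod_{\nu<l}p_{\lambda_\nu}(y_\omega)\Bigr)\bigl(p_{\lambda_l}-p_{\lambda_l}(y_\omega)\bigr)\Bigl(\prod_{\nu>l}p_{\lambda_\nu}\Bigr)
\end{equation}
gives $|p_\lambda-p_\lambda(y_\omega)|\preceq_{|\lambda|}|\lambda|R_\omega$. The claim follows because $g=\sum_{|\lambda|\le m}c_\lambda p_\lambda$ on the sphere.
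\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two extensions of Theorem~\ref{thm:main}}\label{sec:extensions}

We now derive Theorems 5.1 and 5.4 of \cite{DS} from the same construction.

\subsection{Non-homogeneous symmetric functions}

\begin{theorem}\label{thm:nonhom}
Let $f\in A$ have homogenization $f^h(X_0,X_1,\dots)$, and let $\varepsilon>0$. Suppose that $f^h(x_0,x)\ge\varepsilon$ whenever $x$ is finitely supported and $x_0^2+p_2(x)=1$. Then $(1+p_2)^kf$ is an any-dimensional sos for some $k\in\N$.
\end{theorem}

\begin{proof}
The hypothesis at $(\pm1,0,0,\dots)$ shows that $f^h$ has even degree $2d$. We work on the unit sphere of $\R^{n+1}$, with coordinates $X_0,\dots,X_n$ and power sums $P_j=X_0^j+p_j$. There $f^h$ is a linear combination of products of $X_0,P_3,P_4,\dots$ of degree at most $2d$, with coefficients that do not depend on $n$.

Let $0<\delta\le1$ and $R'_\omega:=2\delta+52\,\delta^{-5}\Delta_\omega$. Since $R'_\omega-R_\omega\in\Sigma_3$, the relations \eqref{eq:generators} hold for $P_j$ with $R'_\omega$ in place of $R_\omega$. In Lemma~\ref{lem:scalar} we have $(t-y)^6\le4M^2(t-y)^4\le208D$, and hence
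\[ |t-y|\le2\delta+(2\delta)^{-5}(t-y)^6\le2\delta+52\,\delta^{-5}D . \]
So Lemma~\ref{lem:rules}\,(1) gives $|X_0-y_0|\preceq_3R'_\omega$, and also $|X_0|\preceq_11$. Telescoping as in \eqref{eq:telescope}, with $X_0$ allowed as a factor, we obtain $|f^h-f^h(y_\omega)|\preceq_{2d+2}LR'_\omega$ for a constant $L\ge0$ depending only on $f$.

Choose $\delta$ with $3L\delta\le\varepsilon$, and then $N\ge104\,\delta^{-6}$. By \eqref{eq:variance} we have $3\delta-\sum_\omega w_\omega R'_\omega\in\Sigma_3$. Identity \eqref{eq:certificate} for $f^h$ and $R'_\omega$ now shows that $f^h\in\Sigma_{2N+2d+2}$. Thus $(X_0^2+p_2)^{2N+d+2}f^h$ is sos for every $n$, and we set $X_0=1$.
\end{proof}

\subsection{Symmetric functions involving \texorpdfstring{$p_1$}{p1}}

\begin{theorem}\label{thm:p1}
Let $d\in\N$ and $\varepsilon>0$, and let $f=\sum_{j=0}^{2r}f_jp_1^j\in\Lambda$ be homogeneous of degree $2d$, with $f_j\in A$. If $f\ge\varepsilon$ and $f_{2r}\ge\varepsilon$ on $\Sph^\infty$, then $p_2^kf$ is an any-dimensional sos for some $k\in\N$.
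\end{theorem}

\begin{proof}
For $y\in\Sph^\infty$ and $t\in\R$ put $F(y,t)=\sum_jf_j(y)t^j$. Append $\ell$ coordinates equal to $(t-p_1(y))/\ell$ to $y$. The resulting point $z$ has $p_1(z)=t$, and $p_j(z)\to p_j(y)$ for $j\ge2$ as $\ell\to\infty$. By homogeneity $f(z)\ge\varepsilon p_2(z)^d$, and so $F(y,t)\ge\varepsilon$. The $f_j$ are bounded on $\Sph^\infty$ and $f_{2r}\ge\varepsilon$, so we also have $F(y,t)\ge\varepsilon t^{2r}/2$ for large $|t|$, uniformly in $y$. Hence there is $c>0$ with
\[ F(y,t)\ge c\,(1+t^{2r})\qquad\text{for all }y\in\Sph^\infty\text{ and }t\in\R . \]

Put $Q=1+p_1^{2r}$ and $L=\sum_jL(f_j)$. Choose $\delta>0$ with $3L\delta\le c$ and $N\ge104\,\delta^{-4}$, and fix $n$. Non-negative univariate polynomials are sos, so $F(y_\omega,p_1)-cQ\in\Sigma_r$ and $|p_1^j|\preceq_rQ$ for $0\le j\le2r$. Lemma~\ref{lem:continuity} and Lemma~\ref{lem:rules}\,(2) give $|f-F(y_\omega,p_1)|\preceq_{2d+r}LR_\omega Q$. On $\Sph^{n-1}$ we have
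\begin{align*}
f={}&\sum_\omega w_\omega\bigl(F(y_\omega,p_1)-cQ\bigr)+\sum_\omega w_\omega\bigl(f-F(y_\omega,p_1)+LR_\omega Q\bigr)\\
&+Q\Bigl(c-L\sum_\omega w_\omega R_\omega\Bigr).
\end{align*}
By the relations above and Lemma~\ref{lem:variance}, all three terms lie in $\Sigma_{2N+2d+r}$. Lemma~\ref{lem:rules}\,(3) gives the claim with $k=2N+d+r$.
\end{proof}

\begin{remark}
For even functions the signs are not needed, and sampling also gives the P\'olya-type result \cite[Corollary~3.3]{DS}. We include the argument for completeness. It is the familiar comparison of sampling with and without replacement \cite{DF,LC}, and the resulting bound is of the same type as in \cite{PR}.

Let $f=\sum_{|\lambda|=d}c_\lambda p_{2\lambda_1}\cdots p_{2\lambda_\ell}\ge\varepsilon$ on $\Sph^\infty$ and $C=\sum_\lambda|c_\lambda|$. Expanding the products, we get $f^{(n)}=\sum_{J\in[n]^d}K(J)X_{J_1}^2\cdots X_{J_d}^2$ with $|K|\le C$. For $N\ge d$ it follows that
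\[ (p_2^{N-d}f)^{(n)}=\sum_{I\in[n]^N}U(I)\,X_{I_1}^2\cdots X_{I_N}^2, \]
where $U(I)$ is the mean of $K(I\circ\tau)$ over the injective maps $\tau\colon[d]\to[N]$. The mean over all maps $\tau$ is $f(\sqrt{a_1},\dots,\sqrt{a_n})\ge\varepsilon$, where $a_i$ is the frequency of $i$ in $I$. At most a fraction $\binom d2/N$ of the maps is not injective, so $U(I)\ge\varepsilon-d(d-1)C/N$. Hence $p_2^{N-d}f$ has non-negative coefficients once also $N\ge d(d-1)C/\varepsilon$.
\end{remark}

\section{Conclusion and open questions}

The any-dimensional Reznick Positivstellensatz holds for a simple reason: the power sums $p_3,p_4,\dots$ of a unit vector can be estimated from a number of draws that does not depend on the dimension, and both the probabilities and the error bound are sums of squares on the sphere. This gives the certificate \eqref{eq:certificate} and an explicit exponent. The description of the character space in \cite{DS}, which is of independent interest, is not needed.

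We have not tried to optimize the exponent. What is the best dependence of $k$ on $\varepsilon$ that holds uniformly in $n$? For fixed $n$, the order $\varepsilon^{-1/2}$ suffices by \cite{FF}. One may also ask whether other sampling rules give certificates for further any-dimensional problems from \cite{LC}, such as inequalities between homomorphism numbers of weighted graphs.

\end{document}
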